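\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{openquestion}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\operatorname{id}}
\newcommand{\intD}{\operatorname{int}\D}
\newcommand{\normT}[1]{\lVert #1\rVert_{\T}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}

\title[Non-rigid pseudo-rotations from a single flow]
{Non-rigid disk pseudo-rotations from a single squeezing flow}
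\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu, Wang and Yu that the closed disk
carries area-preserving pseudo-rotations that are not $C^0$-rigid, of class
$C^1$ for Brjuno rotation numbers and of class $C^{1,\beta}$ under a weighted
Brjuno condition. Our example is explicit. It is a rotation composed with
short-time maps of rescaled copies of one Hamiltonian flow, supported in
disjoint boxes. No derivative of a conjugacy is estimated. The proof also
enlarges the H\"older range, which now contains Liouville numbers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D\subset\mathbb C$ be the closed unit disk, let $\alpha\in(0,1)$ be
irrational, and put $R(z)=e^{2\pi i\alpha}z$. Suitable iterates of $R$ tend
uniformly to the identity. The rigidity problem asks which pseudo-rotations
share this property. Bramham \cite{Bramham} proved it for smooth
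pseudo-rotations under a strong Liouville condition, and Avila, Fayad,
Le~Calvez, Xu and Zhang \cite{AFLXZ} proved it in class $C^2$ for non-Brjuno
rotation numbers. The general question in class $C^k$ is
\cite[Question~3]{AFLXZ}.

Liu, Wang and Yu \cite{LWY} answered this question negatively for $k=1$, by
realizing a Denjoy diffeomorphism as the boundary map of a pseudo-rotation.
Wang and Yu \cite{WY} then extended the $C^1$ examples beyond the Brjuno
class. Both constructions combine squeezes at many scales inside each
rotation tower. We show that one scale per tower is enough, and obtain a
short proof that uses no result of either paper.

\subsection{Definitions and conventions}

Put $\T=\R/\Z$, let $\normT{x}$ be the distance from $x$ to $\Z$, and let
$p_n/q_n$ be the convergents of $\alpha$, with $q_0=1$. Products of maps are
compositions.

\begin{definition}
An \emph{irrational pseudo-rotation} is a homeomorphism $F$ of $\D$ that
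preserves area and orientation, fixes $0$, and has no other periodic point.
It is \emph{$C^0$-rigid} if $F^{\ell_i}\to\id$ uniformly for some
$\ell_i\to\infty$. A \emph{Denjoy diffeomorphism} is an
orientation-preserving circle diffeomorphism with irrational rotation number
for which some nonempty open arc has pairwise disjoint iterates.
\end{definition}

For $0\le\beta<1$, let $C^{1,\beta}$ be the Banach space of maps
$u:\D\to\mathbb C$ that are $C^1$ up to the boundary and have finite norm
\[
 \|u\|_{1,\beta}=\sup|u|+\sup\|Du\|
 +\sup_{z\ne w}\frac{\|Du(z)-Du(w)\|}{|z-w|^\beta}.
\]
Thus $C^{1,0}$ is $C^1$ with an equivalent norm. A diffeomorphism is of class
$C^{1,\beta}$ when it and its inverse lie in this space.

\begin{definition}
The Brjuno class $\cB$ and, for $0<\beta<1$, the weighted class $\cB_\beta$
of \cite{LWY} are given respectively by
\[
 \sum_n\frac{\log q_{n+1}}{q_n}<\infty
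 \qquad\text{and}\qquad
 \sum_n\frac{q_{n+1}^\beta(1+\log q_{n+1})^{2\beta}}{q_n}<\infty .
\]
For $0\le\beta<1$, let $\cA_\beta$ be the set of irrational $\alpha$ with
\[
 e_n(\beta):=\frac{n^{2\beta}\log q_{n+1}}{q_n^{1-\beta}}\longrightarrow0 .
\]
\end{definition}

\subsection{Main results}

Our aim is a new proof of \cite[Theorem~1]{LWY}.

\begin{theorem}[Liu--Wang--Yu]\label{thm:main}
Suppose that $\beta=0$ and $\alpha\in\cB$, or that $0<\beta<1$ and
$\alpha\in\cB_\beta$. Then there is an irrational pseudo-rotation $F$ of
class $C^{1,\beta}$ such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $F$ is not $C^0$-rigid;
\item $F|_{\partial\D}$ is a Denjoy diffeomorphism of rotation number
$\alpha$;
\item smooth invariant circles foliate $\intD\setminus\{0\}$, and on each of
them $F$ is smoothly conjugate to the rotation by $\alpha$.
\end{enumerate}
\end{theorem}

We deduce it from a stronger statement, which also contains the local result
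\cite[Theorem~2]{LWY}.

\begin{theorem}\label{thm:local}
Let $0\le\beta<1$, $\alpha\in\cA_\beta$ and $\varepsilon>0$. There is an
irrational pseudo-rotation $F$ of class $C^{1,\beta}$ that satisfies
\textnormal{(i)--(iii)} and $\|F-R\|_{1,\beta}<\varepsilon$. The same map is
of class $C^{1,\gamma}$ for every $\gamma\in[0,1)$ with
$\alpha\in\cA_\gamma$.
\end{theorem}

\begin{remark}
The case $\beta=0$ of Theorem~\ref{thm:local} recovers the $C^1$ existence
results of \cite{LWY} and \cite{WY} together. By \cite[Theorem~4]{WY}, the
hypothesis $\alpha\in\cA_0$ is necessary for (ii). For $\beta>0$, the range
recorded in those papers is $\cB_\beta$, which contains no Liouville number.
The set $\bigcap_{\gamma<1}\cA_\gamma$ contains every $\cB_\beta$, as shown
in Section~\ref{sec:arithmetic}. It also contains the Liouville numbers with
$\log q_{n+1}\sim(\log q_n)^2$.
\end{remark}

\subsection{Derivative growth and an open problem}

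The explicit form of $F$ gives a H\"older version of
\cite[Corollary~1.2]{LWY}.

\begin{corollary}\label{cor:growth}
If $\alpha\in\cA_\beta$ is Liouville, the map constructed for
Theorem~\ref{thm:local} satisfies
$\limsup_{\ell\to\infty}\ell^{-A}\sup\|DF^\ell\|=\infty$ for all $A>0$.
\end{corollary}

For $\beta>0$, every $C^{1,\beta}$ pseudo-rotation with non-Brjuno rotation
number is $C^0$-rigid \cite[Theorem~1]{WY}. This leaves the following gap.

\begin{openquestion}
Let $0<\beta<1$. Which $\alpha\in\cB\setminus\cA_\beta$ are rotation numbers
of non-rigid $C^{1,\beta}$ pseudo-rotations?
\end{openquestion}

\subsection{Construction and proof strategy}

The map $F$ is a limit of conjugates $H_m^{-1}RH_m$, as in the method of
Anosov and Katok \cite{AK}. The conjugacies collapse an arc to a point, as
in the presentation of Denjoy's example in \cite[\S1.5]{BCL}. Spreading a
perturbation along a tower without changing the conjugacy class is also
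familiar from the tidy perturbations of \cite{BCW}. From \cite{LWY} we take
the towers along one boundary orbit, the flow times that taper off along a
tower, the form $sV(x)\chi(s)$ of the Hamiltonian with a one-sided bound on
$V'$, and the stabilization of $H_m$ in the interior. The use of disjoint
supports in this problem, to replace a sum of errors by a supremum, is due
to Wang and Yu \cite{WY}.

The difference lies in the squeeze. In \cite{LWY}, the passage from one
tower to the next uses a different flow at each intermediate dyadic scale.
The tower levels are allocated among these scales, and a ``protected
density'' bound on the derivative of the conjugacy is maintained by
induction. These devices are kept in \cite{WY}. We instead run one fixed
flow for a long time, at the scale of the tower itself
(Section~\ref{sec:squeeze}). The conjugacies become very distorted, but this
does no harm, for two reasons.

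First, the flow time changes only at levels that miss all earlier towers. An
elementary count shows that there are many such levels
(Section~\ref{sec:towers}). Each new perturbation then commutes with the old
conjugacy, which cancels from the formula for $F$. Second, the conjugacies
push points toward $\partial\D$ at most at the square root of the rate at
which the towers shrink. Hence every interior point is moved only finitely
often (Section~\ref{sec:convergence}).

Since the finer scales never occur, $q_{n+1}$ enters the H\"older estimate
only through its logarithm (Section~\ref{sec:arithmetic}). This accounts for
the larger range.

\section{A fixed squeezing model}\label{sec:squeeze}

Use the coordinates $z=\sqrt{1-s}\,e^{2\pi ix}$, with $x\in\T$ and
$s=s(z)=1-|z|^2$. The area form is $\pi\,dx\wedge ds$, the boundary is
$\{s=0\}$, and $R(x,s)=(x+\alpha,s)$. For $0<\delta\le1/4$, put
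\[
 B_\delta=\{|x|<\delta,\ 0\le s<\delta\}\subset\D .
\]

\begin{lemma}\label{lem:squeeze}
There is an absolute constant $C$ and, for each $0<\delta\le1/4$, a smooth
area-preserving flow $\phi_\delta^t$ on $\D$ with compact support in
$B_\delta$, such that
\begin{enumerate}[label=\textnormal{(S\arabic*)}]
\item $\phi_\delta^t(x,0)=(e^{-t}x,0)$ for $|x|\le\delta/4$ and $t\ge0$;
\item $s(\phi_\delta^tz)\ge e^{-t/2}s(z)$ for $z\in\D$ and $t\ge0$;
\item $\|\phi_\delta^t-\id\|_{1,\beta}\le C|t|\delta^{-\beta}$ for
$|t|\le1$ and $0\le\beta<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $V$ with compact support in $(-1,1)$ such that
\[
 V(x)=-x\quad\text{for }|x|\le\tfrac14,\qquad V'\le\tfrac12 .
\]
For example, take the odd function equal to $-x$ on $[0,0.3]$, to
$(x-0.9)/2$ on $[0.3,0.9]$ and to $0$ beyond, and convolve it with an even
mollifier supported in $(-0.05,0.05)$. Fix also a smooth
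$\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$ and compact support in $[0,1)$.
Let $\phi_\delta^t$ be the flow of the Hamiltonian
$\delta sV(x/\delta)\chi(s/\delta)$, extended by zero outside $B_\delta$:
\[
 \dot x=\delta V\Bigl(\frac x\delta\Bigr)
 \Bigl[\chi\Bigl(\frac s\delta\Bigr)
 +\frac s\delta\,\chi'\Bigl(\frac s\delta\Bigr)\Bigr],
 \qquad
 \dot s=-sV'\Bigl(\frac x\delta\Bigr)\chi\Bigl(\frac s\delta\Bigr).
\]
The field is tangent to $\{s=0\}$, where $\dot x=-x$ for $|x|\le\delta/4$.
This gives (S1). Everywhere $\dot s\ge-s/2$, which gives (S2).

The field has the form $\delta Y(x/\delta,s/\delta)$ with $Y$ fixed, and the
coordinates $(x,s)$ are smooth on the compact collar $\{s\le1/4\}$. Its
Euclidean expression $X$ therefore satisfies $\|D^kX\|=O(\delta^{1-k})$ for
$k=0,1,2$. Write $\phi=\phi_\delta^t$ and apply Gronwall's inequality to
\[
 \partial_tD\phi=DX(\phi)D\phi,\qquad
 \partial_tD^2\phi=DX(\phi)D^2\phi+D^2X(\phi)[D\phi,D\phi].
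\]
We get $\|D^k(\phi-\id)\|\le C_0|t|\delta^{1-k}$ for $k=0,1,2$ and
$|t|\le1$, with $C_0$ absolute. Since $\D$ is convex,
\[
 \|D\phi(z)-D\phi(w)\|\le C_0|t|\min\{2,|z-w|/\delta\}
 \le2C_0|t|\delta^{-\beta}|z-w|^\beta ,
\]
and (S3) follows.
\end{proof}

\section{Rotation towers and free levels}\label{sec:towers}

Fix an index $N$ with $q_N\ge20$. Put $Q_1=q_N$, and let $Q_{m+1}$ be the
smallest denominator $q_n$ that is at least $5Q_m$. For $m\ge1$ set
\[
 \delta_m=\frac1{64m^2Q_m},\qquad
 Z_m=\{j\in\Z:|j|<Q_m/2\},\qquad
 B_{m,j}=R^j(B_{\delta_m}).
\]
Note that $Q_m-1\le\#Z_m\le Q_m$.

\begin{definition}
The boxes $B_{m,j}$, $j\in Z_m$, are the \emph{levels} of the $m$-th
\emph{tower}. A level, or its index $j$, is \emph{free} if it meets no level
of an earlier tower. Let $d_m$ be the number of positive free indices in
$Z_m$.
\end{definition}

\begin{lemma}\label{lem:free}
The levels of each tower are pairwise disjoint. The free indices in $Z_m$
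are symmetric about $0$, and $d_m\ge Q_m/5$.
\end{lemma}

\begin{proof}
We use the classical inequalities \cite{Khinchin}
\[
 \normT{k\alpha}\ge|q_{n-1}\alpha-p_{n-1}|>\frac1{2q_n}
 \qquad(0<|k|<q_n).
\]
They show that the points $j\alpha\in\T$, $j\in Z_m$, are more than
$1/(2Q_m)$ apart. As $2\delta_m<1/(2Q_m)$, the levels are disjoint. Complex
conjugation exchanges $B_{k,j}$ and $B_{k,-j}$ for all $k$ and $j$, which
gives the symmetry.

If $B_{m,j}$ meets a given level $B_{k,i}$ with $k<m$, then $j\alpha$ lies
in the arc of length $4\delta_k$ centered at $i\alpha$. This happens for at
most $1+8\delta_kQ_m$ indices $j\in Z_m$. The number of indices that are not
free is therefore at most
\[
 \sum_{k<m}Q_k(1+8\delta_kQ_m)
 \le Q_m\sum_{k<m}\Bigl(5^{k-m}+\frac1{8k^2}\Bigr)\le\frac{Q_m}2 .
\]
Hence $2d_m+1\ge Q_m/2-1$, and $d_m\ge Q_m/4-1\ge Q_m/5$.
\end{proof}

In particular, the free levels of all the towers together form a pairwise
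disjoint family. We now divide the time needed to contract $\delta_m$ to
$\delta_{m+1}$ into $d_m$ equal parts:
\[
 \tau_m=\log\frac{\delta_m}{\delta_{m+1}},\qquad t_m=\frac{\tau_m}{d_m}.
\]
Let $a_{m,j}=\operatorname{sgn}(j)\,t_m$ if $j\in Z_m$ is free, and
$a_{m,j}=0$ for all other $j\in\Z$. Put $c_{m,j}=\sum_{i\ge j}a_{m,i}$. By
the symmetry in Lemma~\ref{lem:free},
\begin{equation}\label{eq:times}
 0\le c_{m,j}\le c_{m,0}=\tau_m,\qquad
 c_{m,j}=0\ \text{ if }j\le\min Z_m\text{ or }j>\max Z_m .
\end{equation}
The flow $\phi_{m,j}^t=R^j\phi_{\delta_m}^tR^{-j}$ is supported in
$B_{m,j}$. Define
\[
 P_m=\prod_{j\in Z_m}\phi_{m,j}^{a_{m,j}},\qquad
 M_m=\prod_{j\in Z_m}\phi_{m,j}^{c_{m,j}} .
\]
In each product the factors have disjoint supports, so they commute.
Finally, put
\[
 H_0=\id,\qquad H_m=M_mH_{m-1},\qquad F_m=H_m^{-1}RH_m .
\]

\begin{lemma}\label{lem:product}
For every $m$ we have $F_m=RP_1P_2\cdots P_m$.
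\end{lemma}

\begin{proof}
Since $R^{-1}\phi_{m,j}^tR=\phi_{m,j-1}^t$, the vanishing in
\eqref{eq:times} gives
$R^{-1}M_mR=\prod_{j\in Z_m}\phi_{m,j}^{c_{m,j+1}}$. Therefore
\[
 R^{-1}M_m^{-1}RM_m
 =\prod_{j\in Z_m}\phi_{m,j}^{c_{m,j}-c_{m,j+1}}=P_m .
\]
The map $P_m$ is supported in the free levels of the $m$-th tower, and
$H_{m-1}$ is supported in the earlier towers. These two maps commute, so
\[
 F_m=H_{m-1}^{-1}RP_mH_{m-1}=F_{m-1}P_m .\qedhere
\]
\end{proof}

\section{Convergence and dynamics of the limit}\label{sec:convergence}

\begin{proposition}\label{prop:limit}
Let $0\le\beta<1$ and $\Xi_m(\beta)=t_m\delta_m^{-\beta}$. Suppose that
$t_m\le1$ for all $m$ and that $\Xi_m(\beta)\to0$. Then $F_m$ converges to
an irrational pseudo-rotation $F$ of class $C^{1,\beta}$ that satisfies
\textnormal{(i)--(iii)} of Theorem~\ref{thm:main}, and
$\|F-R\|_{1,\beta}\le4C\sup_m\Xi_m(\beta)$.
\end{proposition}

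\begin{proof}
\emph{Regularity.} If finitely many maps $u_i$ have pairwise disjoint
supports, then $\|\sum u_i\|_{1,\beta}\le4\max\|u_i\|_{1,\beta}$. Indeed,
the value and the derivative at a point involve at most one $u_i$, and a
H\"older quotient involves at most two. By Lemma~\ref{lem:product} and the
disjointness of the free levels,
\[
 R^{-1}F_m=\id+\sum_{k\le m}\ \sum_{j\in Z_k\text{ free}}
 \bigl(\phi_{k,j}^{a_{k,j}}-\id\bigr).
\]
The inverse $F_m^{-1}R$ is given by the same formula with the times
reversed. As $R$ is a linear isometry, (S3) yields
\[
 \|F_{m'}^{\pm1}-F_m^{\pm1}\|_{1,\beta}\le4C\sup_{k>m}\Xi_k(\beta)
 \qquad(m'>m\ge0).
\]
Thus $F_m$ and $F_m^{-1}$ converge in $C^{1,\beta}$, and their limits are
mutually inverse maps of $\D$. The limit $F$ of $F_m$ has $\det DF=1$, so it
preserves area and orientation. Taking $m=0$ gives the bound on $F-R$.

\smallskip
\emph{The boundary.} The rotation number of circle homeomorphisms is
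invariant under orientation-preserving conjugacy, is continuous in the
uniform topology, and is rational if there is a periodic point
\cite[\S11.1]{KH}. Hence $F|_{\partial\D}$ has rotation number $\alpha$ and
no periodic point.

Consider the arcs $I_m=\{|x|<\delta_m/4,\ s=0\}$. On $B_{m,0}$ we have
$M_m=\phi_{\delta_m}^{\tau_m}$, so (S1) gives $M_m(I_m)=I_{m+1}$, and
\begin{equation}\label{eq:collapse}
 H_m(I_1)=I_{m+1}.
\end{equation}
Fix $\ell\ge1$. For large $m$ the arc $I_{m+1}$ is disjoint from
$R^\ell(I_{m+1})$. By \eqref{eq:collapse}, $F_m^\ell$ then maps $I_1$ into
the closed set $\partial\D\setminus I_1$, and so does the limit $F^\ell$.
The iterates of $I_1$ under $F$ are therefore pairwise disjoint, which
proves (ii). The midpoint of $I_1$ never returns to $I_1$, which proves (i).

\smallskip
\emph{The interior.} By (S2) and \eqref{eq:times},
$s(M_kz)\ge e^{-\tau_k/2}s(z)$ for all $k$ and $z$. Consequently
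\[
 s(H_mz)\ge\sqrt{\delta_{m+1}/\delta_1}\;s(z)\ge\sqrt{\delta_{m+1}}\;s(z).
\]
Since $M_{m+1}$ is the identity on $\{s\ge\delta_{m+1}\}$, it follows that
\[
 H_{m+1}=H_m\ \text{ on }\{s\ge\sqrt{\delta_{m+1}}\},\qquad
 H_{m+1}^{-1}=H_m^{-1}\ \text{ on }\{s\ge\delta_{m+1}\}.
\]
So both $(H_m)$ and $(H_m^{-1})$ are eventually constant on each compact
subset of $\intD$. Their limits are smooth, mutually inverse maps
$H^{\pm1}$ of $\intD$, equal to the identity near $0$, and $F=H^{-1}RH$ on
$\intD$. The circles $H^{-1}(\{|z|=r\})$, $0<r<1$, give (iii). The same
conjugacy shows that $0$ is the only periodic point in $\intD$. Hence $F$ is
an irrational pseudo-rotation.
\end{proof}

\section{Rotation-number estimates}\label{sec:arithmetic}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Given $m$, write $Q_{m+1}=q_{n+1}$. Then $n\ge N+m-1\ge m$, and $q_n<5Q_m$
by the minimality of $Q_{m+1}$. Also
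$\tau_m\le\log(4Q_{m+1}/Q_m)\le\log q_{n+1}$. By Lemma~\ref{lem:free}, for
every $0\le\gamma<1$,
\begin{equation}\label{eq:cost}
 t_m\le\Xi_m(\gamma)
 \le\frac{5\log q_{n+1}}{Q_m}\,(64m^2Q_m)^\gamma\le1600\,e_n(\gamma).
\end{equation}
Choose $N$ so large that $q_N\ge20$ and
\[
 1600\sup_{n\ge N}e_n(\beta)<\min\{1,\varepsilon/(4C)\}.
\]
By \eqref{eq:cost}, Proposition~\ref{prop:limit} applies and gives the
required map. It also applies to the same sequence $(F_m)$ with any exponent
$\gamma$ such that $\alpha\in\cA_\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The terms of a convergent series tend to zero, so $\cB\subset\cA_0$. For
the same reason, if $\alpha\in\cB_\beta$ then $q_{n+1}^\beta\le q_n$ for
large $n$. Moreover $n=O(\log q_n)$, because $q_{n+2}\ge2q_n$. Hence
\[
 e_n(\gamma)=O\bigl(q_n^{\gamma-1}(\log q_n)^3\bigr)\longrightarrow0
\]
for every $0\le\gamma<1$, and in particular $\alpha\in\cA_\beta$. In both
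cases Theorem~\ref{thm:local} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:growth}]
Let $U_m$ be the union of the first $m$ towers. It is invariant under $H_m$,
and $F=F_m$ on $U_m$ by Lemma~\ref{lem:product}. Let $\ell$ be the largest
free index in $Z_m$, so that $Q_m/5\le\ell<Q_m$. The index $-\ell$ is free
and $c_{m,-\ell}=0$. Hence $H_m$ is the identity on the arc
$J=R^{-\ell}(I_{m+1})\subset B_{m,-\ell}$, and
\[
 F_m^i(J)=H_m^{-1}R^{i-\ell}(I_{m+1})\subset U_m\qquad(0\le i\le\ell).
\]
With \eqref{eq:collapse}, this gives $F^\ell(J)=I_1$. Comparing lengths,
\[
 \ell^{-A}\sup\|DF^\ell\|\ge\frac{\delta_1}{Q_m^A\,\delta_{m+1}}
 \ge\frac{Q_{m+1}}{Q_1Q_m^A}.
\]
Every $n\ge N$ satisfies $Q_m\le q_n<q_{n+1}\le Q_{m+1}$ for some $m$. Since
$\alpha$ is Liouville, $q_{n+1}/q_n^A$ is unbounded, and therefore so is
$Q_{m+1}/Q_m^A$.
\end{proof}

\end{document}
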